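\documentclass[aps,prl,twocolumn,amsmath,amssymb,notitlepage]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Optimal spin squeezing and maximal entanglement in a gapped non-Hermitian steady state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve exactly a non-Hermitian Lipkin-Meshkov-Glick model of an even number $N$ of spins with both single-spin and collective loss. Its steady-state squeezing approaches $\xi^2=2/(N+2)$, the limit for any quantum state, compared with about $3/N$ for single-spin loss alone. At the phase transition, the steady state is a Dicke state with maximal multiparticle entanglement. The gap remains proportional to $N$ throughout, whereas in known reservoir schemes for these states it does not grow with $N$. We prove that a product state reaches fidelity $1-\epsilon$ with the steady state in a time of order $(\ln N)/N$, with probability at least $\epsilon(1-\epsilon)^2$ for every $N$. With one more loss channel, the squeezing parameter itself converges with a probability bounded below independently of $N$.
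\end{abstract}

\maketitle

Entangled atoms can measure a phase more precisely than independent ones \cite{pezze18}. In Ramsey spectroscopy, the gain is set by the spin-squeezing parameter $\xi^2$ \cite{wineland92}, which for $N$ atoms cannot fall below $2/(N+2)$. It is attractive to approach this limit in a steady state, since no pulse sequence is then needed.

Agarwal and Puri found that a squeezed reservoir has steady states that do approach the limit \cite{agarwal90}, and such reservoirs can be engineered \cite{dallatorre13,groszkowski22}. The difficulty is speed: the relaxation rate vanishes as the squeezing becomes optimal. Pocklington and Clerk removed this slowdown by adapting the reservoir after each quantum jump, and they obtained a gap of the order of the dissipation rate $\gamma$ \cite{pocklington25}. This is still far below the collective rate $\gamma N$. Other routes to extreme squeezing and to Dicke states use a nonlinear cavity shift \cite{masson19}, adiabatic passage \cite{carrasco24}, or adaptive circuits with of order $N$ ancillas \cite{yang26}.

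Non-Hermitian dynamics, obtained by keeping only the runs without a quantum jump, offer another route. Chia and Parkins obtained a Dicke state this way \cite{chia08}, with a probability that falls as $N^{-1/2}$. Lee, Reiter, and Moiseyev (LRM) studied the Lipkin-Meshkov-Glick model with single-spin decay \cite{lee14}. They found numerically that $\xi^2\approx3/N$ with a gap proportional to $N$, and they estimated that the success probability does not depend on $N$. Their model also attains maximal multiparticle entanglement, but only where its gap has closed. Later variants with one-axis twisting give squeezing close to the countertwisting value of about $4/N$ \cite{kitagawa93,wu15}, or approximate minimum-uncertainty states \cite{ramirez18}.

In this Letter, we show that optimal squeezing, a gap proportional to $N$, and a success probability that does not decay with $N$ can be had together (Table~\ref{tab}). We add two collective loss terms to the LRM model. The Hamiltonian remains quadratic and time independent, but it becomes triangular, which lets us find its spectrum and bound its dynamics at every even $N$. The same model reaches maximal multiparticle entanglement with the gap fully open.

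\begin{table}[b]
\caption{\label{tab}Steady-state schemes with pair couplings and rates of order $\gamma$. The last column is the scaling with $N$ of the probability to reach a fixed fidelity. The LRM entry there is their estimate.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & $(N+2)\xi^2$ & Gap & Probability\\ \hline
Reservoir \cite{agarwal90,groszkowski22} & $\to2$ & $\to0$ & 1\\
Adaptive \cite{pocklington25} & $\to2$ & $O(\gamma)$ & 1\\
Filter \cite{chia08} & (Dicke state) & $O(\gamma)$ & $N^{-1/2}$\\
LRM \cite{lee14} & 3 & $\approx\gamma N/6$ & $N^0$\\
This work & $\to2$ & $\gamma N/2$ & $N^0$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Model.---}
Let $N$ be even, and let $\vec J$ be the collective spin, restricted to its largest length $j=N/2$. The LRM Hamiltonian is
\begin{equation}
H_0=\frac VN(J_x^2-J_y^2)-\frac{i\gamma}{2}\hat n,
\end{equation}
where $\hat n=J_z+j$ counts the up spins, each of which decays at rate $\gamma$. We define $X=(J_x-J_y)/\sqrt2$, $Y=(J_x+J_y)/\sqrt2$, and $q=2V/\gamma N$. Our model is
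\begin{equation}
H=H_0-\frac{i\gamma}{2}\left[(1+q)X^2+(1-q)Y^2\right].\label{eq:H}
\end{equation}
Unless stated otherwise, $0<q\le1$. The new terms are then pure loss, with jump operators $\sqrt{\gamma(1+q)}X$ and $\sqrt{\gamma(1-q)}Y$. The squared norm of a state evolved with $e^{-iHt}$ is the probability $P$ that no jump of any kind has occurred \cite{dalibard92}. As in Ref.~\cite{lee14}, the steady state is the least damped eigenstate, and the gap $\Delta$ separates the two largest imaginary parts in the spectrum.

The operators $K_\pm=X\pm iY$ are ladder operators for $J_z$. We choose phases so that $K_-\ket n=\ell_n\ket{n-1}$, where $\ket n$ has $n$ up spins and $\ell_n=\sqrt{n(N+1-n)}$. Since $K_+K_-=X^2+Y^2+J_z$ and $K_+^2=X^2-Y^2+i(J_x^2-J_y^2)$, Eq.~\eqref{eq:H} factorizes:
\begin{equation}
H=-\frac{i\gamma}{2}\left(K_+A+j\right),\qquad A=K_-+qK_+.\label{eq:fact}
\end{equation}
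The collective loss has canceled the part of the interaction that lowers $n$. Balancing a coherent coupling against a dissipative one to make it one-way is an idea from cascaded and nonreciprocal systems \cite{carmichael93,metelmann15}. Here it acts along the ladder of states $\ket n$.

Since $H$ is triangular, its eigenvalues are its diagonal elements, $-\frac{i\gamma}{2}(\ell_n^2+j)$ with $n=0,\dots,N$. The steady state is therefore unique, and for every $q$,
\begin{equation}
\Delta=\gamma N/2.\label{eq:gap}
\end{equation}

The steady state solves $A\ket s=0$, so it is the Agarwal-Puri state \cite{agarwal90}. Writing $\ket s=\sum_{k=0}^js_k\ket{2k}$ with $s_0=1$, we have $\ell_{2k}s_k=-q\ell_{2k-1}s_{k-1}$. Hence
\begin{equation}
s_k^2=q^{2k}\,\frac{c_kc_{j-k}}{c_j},\qquad c_k=\frac{1}{4^k}\binom{2k}{k}.\label{eq:s}
\end{equation}
We will use the standard facts that $c_k$ decreases, that $\sum_{k=0}^lc_kc_{l-k}=1$, and that $\sqrt{\pi j}\le1/c_j\le2\sqrt j$. We set $q=e^{-z/j}$ and $\cN=\langle s|s\rangle$. The weights $c_kc_{j-k}$ give $2k$ a mean of $j$, so Jensen's inequality yields
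\begin{equation}
e^{-z}\le c_j\cN\le1.\label{eq:norm}
\end{equation}

\emph{Sharp transition.---}
At $V_c=\gamma N/2$, we have $q=1$ and $A=2X$. The steady state is then the Dicke state $\ket D$ defined by $X\ket D=0$. For other $V$, Eq.~\eqref{eq:s} gives $\ket s\propto e^{-zJ_z/N}\ket D$. With $u=J_z/j$, the contrast is
\begin{equation}
\cC=-\langle\sigma_z\rangle=\frac{\langle u\sinh zu\rangle_D}{\langle\cosh zu\rangle_D}\;\longrightarrow\;\frac{I_1(z)}{I_0(z)}.\label{eq:C}
\end{equation}
The limit is $N\to\infty$ at fixed $z$, where the weights $c_kc_{j-k}$ tend to the arcsine law, and $I_0,I_1$ are modified Bessel functions.

The contrast increases with $z$, because its derivative is a variance, and $I_1/I_0\to1$ at large $z$. Thus $\langle\sigma_z\rangle\to-1$ as $N\to\infty$ at any fixed $q<1$. Equations \eqref{eq:fact}--\eqref{eq:s} also hold for $q>1$, where $\langle\sigma_z\rangle\to+1$, although the $Y^2$ term is then a gain. The magnetization therefore jumps at $V_c$ in the infinite system while the gap stays open.

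The same states are ground states of the supersymmetric Hermitian model \cite{unanyan03}, whose gap at the Dicke point is only of the order of the pair coupling. Non-Hermitian transitions without gap closing were found in other models in Ref.~\cite{matsumoto20}.

\emph{Entanglement.---}
For a pure state, the quantum Fisher information averaged over rotation axes is $\bar F=\frac43[j(j+1)-|\langle\vec J\rangle|^2]$. The Dicke state has $\langle\vec J\rangle=0$, so at the transition
\begin{equation}
\bar F=N(N+2)/3.
\end{equation}
This is the largest value for any state, and it certifies $N$-particle entanglement \cite{hyllus12}. In the LRM model, this value is first reached at an exceptional point, where $\Delta=0$. In Eq.~\eqref{eq:H}, it belongs to an isolated eigenstate that is approached at the rate $\gamma N/2$.

\emph{Spin squeezing.---}
The squeezing parameter is $\xi^2=N(\Delta J_\perp)^2/|\langle\vec J\rangle|^2$, where $J_\perp$ is the least noisy component normal to the mean spin \cite{wineland92}. We claim that for all even $N$ and all $z>0$, the steady state satisfies
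\begin{equation}
\frac{2}{N+2}\le\xi^2\le\frac{2\cosh z}{N+2}.\label{eq:xi}
\end{equation}
The lower bound is the known limit for all states \cite{agarwal90,pezze18}. A proof is included in the Supplemental Material.

For the upper bound, note that $\langle X\rangle=\langle Y\rangle=0$ because $\ket s$ contains only even $n$. The condition $A\ket s=0$ reads $X\ket s=i\lambda Y\ket s$, with $\lambda=\tanh(z/N)$. It implies $\langle XY+YX\rangle=0$ and
\begin{equation}
\langle X^2\rangle=\lambda^2\langle Y^2\rangle=\lambda j\,\cC/2.\label{eq:var}
\end{equation}
So $X$ is the squeezed component, and $\xi^2=\lambda/\cC$. Since $|u|\le1$ and $\langle u^2\rangle_D=(N+2)/2N$, Eq.~\eqref{eq:C} gives
\begin{equation}
\cC\ge\frac{z(N+2)}{2N\cosh z}.\label{eq:Clow}
\end{equation}
Together with $\lambda\le z/N$, this proves Eq.~\eqref{eq:xi}.

For comparison, LRM located their optimum at $V\approx\gamma N/6$. In the Supplemental Material, we solve their model at $V=\gamma N/6$ and find exactly $\xi^2=3/(N+2)$, with $\cC\to2/3$. Our steady state has $N\xi^2\to zI_0(z)/I_1(z)$. At $z=2$, this is $2.87$ with $\cC=0.70$, which is better on both counts. At $z=1$, it is $2.24$ with $\cC=0.45$. As $z\to0$, the improvement in $\xi^2$ tends to a factor of $3/2$, the largest possible, while the contrast tends to zero.

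\emph{Probabilities.---}
A large gap does not by itself guarantee a useful success probability. The eigenvectors of $H$ are far from orthogonal, and the norm decays at a rate of order $\gamma N$. We therefore follow the whole evolution from the product state $\ket0=\ket{\!\downarrow\cdots\downarrow}$.

Let $\cF$ be the squared overlap of the normalized state with the normalized steady state. Our main result is that for every even $N$, every $0<q\le1$, and every $0<\epsilon<1$,
\begin{equation}
\cF\ge1-\epsilon,\qquad P\ge\epsilon(1-\epsilon)^2\label{eq:main}
\end{equation}
at the time
\begin{equation}
t_\epsilon=\frac{1}{\Delta}\ln\frac{\cN}{\epsilon}\le\frac{\ln(2N/\epsilon^2)}{\gamma N}.\label{eq:time}
\end{equation}

To prove this, let $\tau=\gamma Nt/2$ and write $e^{-iHt}\ket0=e^{-\tau/2}\ket\psi$, with $\ket\psi=\sum_ks_kf_k\ket{2k}$. In terms of $w_k=f_{k-1}-f_k$,
\begin{equation}
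A\ket\psi=-\sum_{k=1}^j\ell_{2k}s_kw_k\ket{2k-1}.\label{eq:Apsi}
\end{equation}
Equation \eqref{eq:fact} then gives $f_0=1$ and, for $1\le k\le j$,
\begin{equation}
\dot f_k=r_kw_k,\qquad \dot w_k=r_{k-1}w_{k-1}-r_kw_k,
\end{equation}
where $r_k=\ell_{2k}^2/N$ and dots denote $d/d\tau$. Initially, $w_k=\delta_{k1}$. The amplitudes thus obey a classical cascade, like the populations in superradiance \cite{dicke54}. In particular, $w_k\ge0$, and each $f_k$ with $k\ge1$ rises from 0 to 1.

Define $h_1=1$ and
\begin{equation}
\frac{h_{k+1}}{h_k}=1-\frac1{r_k}=\frac{(2k-1)(N-2k)}{2k(N+1-2k)}.\label{eq:h}
\end{equation}
Then $h_{j+1}=0$ and $r_k(h_{k+1}-h_k)=-h_k$, so $\sum_kh_kw_k=e^{-\tau}$ exactly. Next, $s_1^2r_1=q^2$, and successive values of $s_k^2r_k$ have the ratio $q^2\ell_{2k+1}^2/\ell_{2k}^2$. Comparison with Eq.~\eqref{eq:h} shows that $s_k^2r_k=(2k-1)q^{2k}h_k$. Therefore
\begin{equation}
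\frac{d}{d\tau}\langle s|\psi\rangle=\sum_{k=1}^j(2k-1)q^{2k}h_kw_k\le Me^{-\tau},\label{eq:flux}
\end{equation}
where $M=\max_{1\le k\le j}(2k-1)q^{2k}$.

We now show that $M\le\cN^2$. By Eq.~\eqref{eq:s}, $\cN$ is a polynomial of degree $j$ in $q^2$. Its coefficients are symmetric under $k\to j-k$ and are at least $c_k$. The first $j+1$ coefficients of $\cN^2$ are thus at least 1, and by symmetry all $2j+1$ are. The inequality of arithmetic and geometric means then gives $\cN^2\ge\sum_{l=0}^{2k}q^{2l}\ge(2k+1)q^{2k}$ for each $k\le j$, as required.

Let a bar denote the average over $k$ with weights $s_k^2/\cN$. At time $t_\epsilon$, we have $e^{-\tau}=\epsilon/\cN$. Integrating Eq.~\eqref{eq:flux} from this time to infinity gives
\begin{equation}
1-\bar f\le\epsilon M/\cN^2\le\epsilon.
\end{equation}
Finally, $\cF=\bar f^{\,2}/\overline{f^2}$ and $P=\epsilon\overline{f^2}$. Since $0\le f_k\le1$, we have $\bar f^{\,2}\le\overline{f^2}\le\bar f$, and Eq.~\eqref{eq:main} follows.

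At the transition, the bound is stronger, because $M/\cN^2=(N-1)c_j^2\le2/\pi$. For any even number of atoms, one obtains the Dicke state with fidelity at least $0.9$ and probability above $12\%$, or with fidelity at least $0.99$ and probability above $1.5\%$.

The nonorthogonality of the eigenvectors is essential. Suppose $\ket s$ were also a left eigenvector, as it is for the filters $H=-i\gamma X^2$ at $z=0$ and $H=-i\gamma A^\dagger A$ in general. Then $P\cF$ could never exceed its initial value, $1/\cN\le e^z\sqrt{2/\pi N}$. In Eq.~\eqref{eq:fact}, the left eigenvector paired with $\ket s$ is instead the initial state $\bra0$.

One can also compare with the deterministic reservoir, whose jump operator is $\sqrt\gamma A$. Following Ref.~\cite{pocklington25}, its fidelity obeys
\begin{equation}
\frac{d\cF}{dt}\le\gamma\langle[A,A^\dagger]\rangle_s=2\gamma(1-q^2)j\,\cC\le4\gamma z.
\end{equation}
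At fixed $z$, the reservoir needs a time of at least order $1/\gamma$. Repeating our scheme until it succeeds takes a mean evolution time $t_\epsilon/P$. At fixed $\epsilon$, this is shorter by a factor of at least order $N/\ln N$, with the failed runs included but not the time for reset and detection.

\emph{Squeezing at finite time.---}
Equation \eqref{eq:main} concerns fidelity. It does not imply that $\xi^2$ has converged, since a small weight at large $|X|$ can dominate $\langle X^2\rangle$. There are two ways to obtain the full metrological gain with a probability that does not decay with $N$.

The first keeps the quadratic model. After a small rotation by $\varphi$ about $Y$, one measures $X$ as usual but records only $S=\mathrm{sgn}\,X$, with $\mathrm{sgn}\,0=0$. Take $z$ small and $\epsilon=z^4$. By Eq.~\eqref{eq:main}, the normalized state is $(1-zJ_z/N)\ket D$, up to an error of norm $O(z^2)$ uniformly in $N$. The vector $J_z\ket D$ lies in the subspace $X=\pm1$ and has norm $\rho=\sqrt{N(N+2)/8}$. Also, $i[Y,S]$ equals $J_z$ projected onto $|X|\le1$. The noise in $S$ is thus at most $z\rho/N+O(z^2)$, and the slope of the signal has magnitude $2z\rho^2/N+O(z^2N)$. The phase error per successful run satisfies
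\begin{equation}
N(\delta\varphi)^2\le\frac{2+O(z)}{N+2}.
\end{equation}

The second way removes the tail with one more jump operator, $L=\sqrt{\gamma/4N}\,(\hat n-1)A$, so that
\begin{equation}
H'=H-\frac i2L^\dagger L.\label{eq:Hprime}
\end{equation}
This channel is dark on both $\ket0$ and $\ket s$. In the Supplemental Material, we prove that $H'$ has the same steady state and a gap of at least $\gamma N/10$. We also prove that there are absolute constants $c,c'>0$ with the following property. For any $0<\alpha\le1$, choose $z=c'\sqrt\alpha$ and $\epsilon=2c\alpha^6$. Then for every even $N$, the state evolved from $\ket0$ with $H'$ has
\begin{equation}
\xi^2(t)\le\frac{2+\alpha}{N+2}\ \ \text{for all }t\ge t_\epsilon,\qquad P(t_\epsilon)\ge c\alpha^6.\label{eq:strong}
\end{equation}
We have not optimized the constants or the power of $\alpha$.

\emph{Experimental considerations.---}
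The Hermitian interaction is two-axis countertwisting, which has been realized in an optical cavity \cite{luo25}. The single-spin loss can be produced and monitored by optical pumping, as proposed by LRM. Near the transition, the pair coupling is $V/N\approx\gamma/2$, three times their optimal value.

Each collective loss term in Eq.~\eqref{eq:H} needs one ancilla. For example, couple the spins to an auxiliary ion by $\Omega X(\ket e\bra g+\ket g\bra e)$, and pump $\ket e$ into a shelving level at a rate $\Gamma\gg\Omega N$. Eliminating $\ket e$ gives the loss rate $4\Omega^2X^2/\Gamma$ \cite{reiter12}, and an empty shelf heralds success. The channel $L$ is more demanding, since $L^\dagger L$ is quartic in the spins and has a norm of order $\gamma N^3$. It is needed only for Eq.~\eqref{eq:strong}. Our results assume that the rates are matched and that every jump is detected.

\emph{Conclusion.---}
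Matching collective loss to the Lipkin-Meshkov-Glick interaction makes the non-Hermitian dynamics one-way and exactly solvable. The steady state then approaches the best squeezing that quantum mechanics allows, and it has maximal multiparticle entanglement at the transition. It is reached at the collective rate, with a probability that stays finite for arbitrarily many atoms. It remains to study odd $N$ and imperfect detection, and to determine whether a quadratic Hamiltonian can achieve Eq.~\eqref{eq:strong}.

\newpage
\appendix
\onecolumngrid

\section{SUPPLEMENTAL MATERIAL}

\section{Squeezing limit and comparison with the LRM model}

In this section, $\ket m$ denotes the eigenstate of $X$ with eigenvalue $m$. The ladder operators for $X$ are $Y\pm iJ_z$, and their matrix elements between $m$ and $m+1$ are $d_m=\sqrt{j(j+1)-m(m+1)}\le d_0$.

We first recall why $\xi^2\ge2/(N+2)$. Choose axes so that the mean spin is along $z$ and $X$ is the squeezed component. For a normalized state $\sum_mv_m\ket m$, the Cauchy-Schwarz inequality gives
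\begin{equation}
|\langle J_z\rangle|\le d_0\sum_{m\ne0}|v_m|\,|v_{m-\mathrm{sgn}\,m}|\le d_0\sqrt{2\langle X^2\rangle}.
\end{equation}
The same bound holds for smaller total spin, and by concavity for mixtures. Thus $\xi^2\ge N/2d_0^2=2/(N+2)$.

Now consider the LRM model at $V=\gamma N/6$, where
\begin{equation}
H_0=\frac\gamma6T-\frac{i\gamma N}{4},\qquad T=XY+YX-3iJ_z.
\end{equation}
The only nonzero elements of $T$ are $\bra{m+1}T\ket m=(m-1)d_m$ and $\bra mT\ket{m+1}=(m+2)d_m$. The subspace $|m|\le1$ is invariant, so $T$ is block triangular. Within the blocks $m\ge2$ and $m\le-2$, opposite off-diagonal elements have a positive product. These blocks are therefore similar to real symmetric matrices and have real eigenvalues. The central block has eigenvalues $0$ and $\pm2id_0$.

The steady state thus has eigenvalue $2id_0$, and its amplitudes obey $|v_{\pm1}|=|v_0|/2$. This gives $\langle X^2\rangle=1/3$. The real and imaginary parts of $\langle T\rangle=2id_0$ give $\langle XY+YX\rangle=0$ and $\langle J_z\rangle=-2d_0/3$. The state is nondegenerate, so it has a definite parity of $\hat n$ and $\langle X\rangle=\langle Y\rangle=0$. The uncertainty relation gives $\langle Y^2\rangle\ge d_0^2/3>\langle X^2\rangle$. Hence
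\begin{equation}
\xi^2=\frac{3}{N+2},\qquad\Delta=\frac\gamma6\sqrt{N(N+2)},
\end{equation}
in agreement with the numerical results of Ref.~\cite{lee14}.

\section{Extra loss channel: gap}

We return to the basis $\ket n$. Let $G=(\hat n-1)^2/4N$, with eigenvalues $G_n$. Equation \eqref{eq:Hprime} becomes
\begin{equation}
H'=-\frac{i\gamma}{2}(BA+j),\qquad B=K_++A^\dagger G=K_+(1+G)+qK_-G.
\end{equation}
After removing the factor $e^{-\tau/2}$ as before, the state obeys $N\dot\psi=-BA\psi$. The vector $\ket s$ is stationary, and the parity of $n$ is conserved.

For even $n$, we use the variables $f_k$ and $w_k$ of the main text. Equation \eqref{eq:Apsi} gives $\dot f_k=a_kw_k-b_{k+1}w_{k+1}$, where
\begin{equation}
Na_k=(1+G_n)(n+1)(N-n),\qquad Nb_k=q^2G_n\,n(N+1-n),\qquad n=2k-1.
\end{equation}
Since $a_0=b_1=b_{j+1}=0$, the amplitude $f_0$ is constant, and
\begin{equation}
\dot w_k=a_{k-1}w_{k-1}-(a_k+b_k)w_k+b_{k+1}w_{k+1},\qquad1\le k\le j.\label{eq:chain}
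\end{equation}
This is a birth-death process that leaks out at $k=j$. It keeps nonnegative data nonnegative and does not increase their sum.

Define weights by $g_1=1$ and
\begin{equation}
\frac{g_{k+1}}{g_k}=\left(1-\frac1{4k}\right)\frac{N-2k}{N-2k+1},\label{eq:g}
\end{equation}
so that $g_{j+1}=0$. Substitution, with $q\le1$, gives for $n=2k-1\ge3$
\begin{align}
\frac{N}{g_k}\left[a_k(g_{k+1}-g_k)+b_k(g_{k-1}-g_k)\right]
&=-(1+G_n)\frac{N+n+1}{2}+q^2G_n\frac{n(N+n-1)}{2n-3}\nonumber\\
&\le-\frac{N+n+1}{2}+G_n\frac{3N+3-n}{4n-6}\le-\frac N2.
\end{align}
In the last step, the term with $G_n$ is at most $(n-1)/4$, because $4n-6\ge3(n-1)$. The final bound also holds for $n=1$, where $G_1=0$. By positivity of the evolution, every complex solution of Eq.~\eqref{eq:chain} satisfies
\begin{equation}
\sum_kg_k|w_k(\tau)|\le e^{-\tau/2}\sum_kg_k|w_k(0)|.\label{eq:lyap}
\end{equation}
The $w_k$ determine the state up to a multiple of $\ket s$. In the even sector, $BA$ therefore has a simple zero eigenvalue, and its other eigenvalues have real part at least $N/2$.

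For odd $n$, the tridiagonal matrix $BA$ has the same diagonal and the same products of opposite off-diagonal elements as $R^\dagger R$, where $R=\sqrt{1+G}\,K_-+q\sqrt G\,K_+$. The two matrices thus have the same spectrum. For a vector $v$ in this sector,
\begin{equation}
\|Rv\|^2=\sum_{m\ \mathrm{even}}\left|\sqrt{1+G_m}\,\ell_{m+1}v_{m+1}+q\sqrt{G_m}\,\ell_mv_{m-1}\right|^2.
\end{equation}
We apply $|x+y|^2\ge|x|^2/(m+1)-|y|^2/m$ to each term with $m>0$. The resulting coefficient of $|v_n|^2$ is at least
\begin{align}
(1+G_{n-1})(N-n+1)-G_{n+1}(N-n)&=\frac{(N-n)(N-n+1)+(n-2)^2/4+N}{N}\nonumber\\
&\ge\frac{(N-2)^2/5+N}{N}\ge\frac N5,
\end{align}
where we used $x^2+y^2/4\ge(x+y)^2/5$. Combining the two sectors, $\ket s$ is the unique steady state of $H'$, and the gap is at least $\gamma N/10$.

\section{Extra loss channel: convergence of the squeezing}

Here we prove Eq.~\eqref{eq:strong}. We take $0<z\le1$, start from $\ket0$, and define
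\begin{equation}
\ket\eta=\ket s-\ket\psi,\qquad\ket\phi=A\ket\psi=-A\ket\eta,\qquad\delta(\tau)=\left(e^{-\tau}/c_j\right)^{1/4}.
\end{equation}
We bound $\|\eta\|$, then $\|\phi\|$, and finally $\xi^2$.

\emph{Distance to the steady state.---}
Since $1-f_k=\sum_{l\le k}w_l$ lies between 0 and 1,
\begin{equation}
\|\eta\|^2\le\sum_ks_k^2(1-f_k)=\sum_{l=1}^jw_l\sum_{k\ge l}s_k^2.
\end{equation}
The ratio $s_k^2/c_{j-k}$ decreases with $k$. Replacing the weights $s_k^2$ by $c_{j-k}$ can therefore only increase a normalized tail, so
\begin{equation}
\frac1\cN\sum_{k\ge l}s_k^2\le\frac{\sum_{k=l}^jc_{j-k}}{\sum_{k=1}^jc_{j-k}}=\prod_{k=1}^{l-1}\frac{N-2k}{N-2k+1}\le\frac{g_l}{\sqrt{c_j}}.
\end{equation}
The equality uses $\sum_{k=0}^mc_k=(2m+1)c_m$. The last step uses Eq.~\eqref{eq:g} and $\prod_{k=1}^{l-1}(1-\frac1{4k})^2\ge\prod_{k=1}^{l-1}(1-\frac1{2k})=c_{l-1}\ge c_j$. Equation \eqref{eq:lyap} now gives, at all times,
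\begin{equation}
\|\eta\|\le\sqrt\cN\,\delta.\label{eq:eta}
\end{equation}

\emph{Bound on $\|\phi\|$.---}
The vector $\phi$ obeys $N\dot\phi=-AB\phi$, with $\|\phi(0)\|=q\sqrt N$. Let $\mathrm{Re}$ denote the Hermitian part of an operator. We have
\begin{equation}
\mathrm{Re}(K_+A)=(1+q)X^2+(1-q)Y^2+J_z\ge-j,\qquad
\mathrm{Re}(AK_+)=(1+q)X^2+(1-q)Y^2-J_z\ge j-\hat n.\label{eq:re1}
\end{equation}
Write $G=Q^2$ with $Q=(\hat n-1)/(2\sqrt N)$. The only part of $AA^\dagger$ that does not commute with $Q$ is $q(K_+^2+K_-^2)$, so
\begin{equation}
\mathrm{Re}(AA^\dagger G)=QAA^\dagger Q+\tfrac12[Q,[Q,AA^\dagger]]=QAA^\dagger Q+\frac qN(X^2-Y^2)\ge-\hat n-\frac12,\label{eq:re2}
\end{equation}
where we used $X^2+Y^2=\hat n(N-\hat n)+j$. Let $\nu=(\hat n-1)/N$, $\kappa=\frac12-\frac{5}{2N}$, and $U=\|\eta\|^2$. Since $N\dot\eta=-BA\eta$, Eqs.~\eqref{eq:re1} and \eqref{eq:re2} give
\begin{equation}
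\frac{d}{d\tau}\|\phi\|\le-\kappa\|\phi\|+2\|\nu\phi\|,\qquad\dot U\le U-\frac12\|\nu\phi\|^2.\label{eq:energy}
\end{equation}
The extra channel supplies the last term of the second inequality, which controls the source term of the first.

Suppose $N\ge40$, so that $2\kappa\ge7/8$, and fix a time $\tau$ at which $\delta=\delta(\tau)\le1$. At earlier times $\sigma$, Eq.~\eqref{eq:eta} gives $U(\sigma)\le\cN\delta^2e^{(\tau-\sigma)/2}$. Integrating the second inequality of Eq.~\eqref{eq:energy} by parts,
\begin{equation}
\int_0^\tau e^{-\frac34(\tau-\sigma)}\|\nu\phi\|^2d\sigma\le2e^{-\frac34\tau}U(0)+\frac72\int_0^\tau e^{-\frac34(\tau-\sigma)}U\,d\sigma\le16\,\cN\delta^2.
\end{equation}
We next integrate the first inequality of Eq.~\eqref{eq:energy} and apply the Cauchy-Schwarz inequality, using $2\kappa-\frac34\ge\frac18$:
\begin{equation}
\|\phi(\tau)\|\le\sqrt N\,e^{-\kappa\tau}+2\int_0^\tau e^{-\kappa(\tau-\sigma)}\|\nu\phi\|\,d\sigma\le\sqrt N\,e^{-\kappa\tau}+2\sqrt{128\,\cN}\,\delta.
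\end{equation}
For the first term, Eq.~\eqref{eq:norm} gives $Nc_j\le2/(\pi c_j)\le2e\cN/\pi$. Also, $c_j^{-5/N}\le(2N)^{5/(2N)}<2$. Hence $Ne^{-2\kappa\tau}=N(c_j\delta^4)^{1-5/N}\le4\cN\delta^2$, and $\|\phi\|\le25\sqrt\cN\delta$. For $N<40$, we instead use $\|A\|\le N+1$ and Eq.~\eqref{eq:eta}. Thus, for every even $N$,
\begin{equation}
\|\phi\|\le40\sqrt\cN\,\delta\qquad\text{whenever }\delta\le1.\label{eq:phi}
\end{equation}

\emph{Squeezing and probability.---}
We have $(1+q)X=A+i(1-q)Y$ and $(1-q)j\le z\le1$. Equations \eqref{eq:eta} and \eqref{eq:phi} then give $\|X\eta\|\le41\sqrt\cN\delta$. For the steady state, Eqs.~\eqref{eq:var} and \eqref{eq:Clow}, with $\lambda\ge0.9z/N$, give $\|Xs\|\ge\sqrt\cN z/4$ and $|\bra sJ_z\ket s|\ge\cN jz/4$. Therefore
\begin{equation}
\|X\psi\|\le\left(1+\frac{164\delta}{z}\right)\|Xs\|,\qquad
|\bra\psi J_z\ket\psi|\ge\left(1-\frac{12\delta}{z}\right)|\bra sJ_z\ket s|,\qquad
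\|\psi\|\le\|s\|,
\end{equation}
where the last inequality holds because $0\le f_k\le1$. The mean spin of $\psi$ is along $z$ by parity, so $\xi\le\sqrt N\,\|X\psi\|\,\|\psi\|/|\bra\psi J_z\ket\psi|$. With Eq.~\eqref{eq:xi}, we obtain for $\delta<z/12$
\begin{equation}
\xi^2(t)\le\frac{2\cosh z}{N+2}\left(\frac{1+164\,\delta/z}{1-12\,\delta/z}\right)^2.\label{eq:final}
\end{equation}

By Eq.~\eqref{eq:norm}, $\delta\le(e\epsilon)^{1/4}$ for all $t\ge t_\epsilon$. At $t_\epsilon$, the success probability is $P=\epsilon\|\psi\|^2/\cN\ge\epsilon(1-\delta)^2$. Now take $z=\sqrt\alpha/2$, so that $\cosh z\le1+\alpha/4$, and take $\epsilon=2c\alpha^6$, so that $\delta/z\le2(2ec)^{1/4}\alpha$. For a small enough absolute constant $c$, the squared factor in Eq.~\eqref{eq:final} is at most $1+\alpha/5$, and $(1-\delta)^2\ge1/2$. Since $2(1+\alpha/4)(1+\alpha/5)\le2+\alpha$ for $\alpha\le1$, this proves Eq.~\eqref{eq:strong} with $c'=1/2$.

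\end{document}
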